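\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\Sch}{\mathfrak S}
\newcommand{\E}{\mathcal E}
\newcommand{\sW}{\sigma_{\mathrm W}}
\newcommand{\ssm}{\sigma_{\mathrm{sm}}}
\newcommand{\slg}{\sigma_{\mathrm{lg}}}
\newcommand{\sSob}{\sigma_{\mathrm{Sob}}}

\begin{document}

\title[Orthonormal Strichartz estimates on Zoll manifolds]{Sharp Strichartz estimates for orthonormal systems on Zoll manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the optimal power of the frequency in Strichartz estimates for orthonormal systems of solutions of the Schr\"odinger equation on Zoll manifolds, such as round spheres. In dimensions $d\ge3$ we treat every mixed norm and every summability exponent, and the bounds are sharp up to the square of a logarithm. On surfaces we treat all exponents outside an explicit region, including all unmixed space-time norms. The main step is a Schatten estimate that combines the clustering of the spectrum with two fourth moment bounds for quadratic exponential sums.
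\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a smooth closed Riemannian manifold of dimension $d\ge2$. Write $P=\sqrt{-\Delta_g}$ and $\Pi_\la=\mathbf 1_{[0,\la]}(P)$, where $\la\ge2$. If $(f_j)$ is an orthonormal system in $\Pi_\la L^2(M)$ and $\nu=(\nu_j)$ is a real sequence, then
\begin{equation}\label{rho}
\rho(t,x)=\sum_j\nu_j\,\bigl|e^{it\Delta_g}f_j(x)\bigr|^2
\end{equation}
is the density of a system of free fermions with occupation numbers $\nu_j$. Given $2\le p,q\le\infty$ and $1\le\beta\le\infty$, we ask for which $\sigma$ one has
\begin{equation}\label{problem}
\|\rho\|_{L^{p/2}_tL^{q/2}_x([0,1]\times M)}\lesssim\la^{\sigma}\|\nu\|_{\ell^\beta}.
\end{equation}
Here and below, implicit constants do not depend on $\la$, $(f_j)$ or $\nu$.

For $\beta=1$, \eqref{problem} is equivalent to a Strichartz estimate for one function. For $\beta>1$ it measures the gain coming from orthogonality. Bounds of this kind were introduced in $\mathbb R^d$ by Frank, Lewin, Lieb and Seiringer \cite{FLLS} and by Frank and Sabin \cite{FS1}. Wang, Zhang and Zhang \cite{WZZ} extended them to arbitrary closed manifolds for admissible pairs, that is, when $\frac2p=d(\frac12-\frac1q)$. They also raised the problem of finding the optimal range of $\beta$ for each $\sigma$.

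We solve this problem, up to endpoints and without assuming admissibility, on Zoll manifolds of dimension $d\ge3$. These are the manifolds whose geodesics are all closed with the same minimal period. The answer is the largest of four exponents,
\begin{equation}\label{sigma}
\sigma(p,q,\beta)=\max\{\sW,\ssm,\slg,\sSob\},
\end{equation}
where
\begin{align*}
\sW&=d\bigl(1-\tfrac1\beta\bigr),&
\ssm&=(d-1)\bigl(\tfrac12-\tfrac1q\bigr)+1-\tfrac1\beta,\\
\slg&=d-\tfrac{2d}q-\tfrac1\beta,&
\sSob&=d-\tfrac{2d}q-\tfrac4p .
\end{align*}

\begin{theorem}\label{main}
Let $(M,g)$ be a smooth Zoll manifold of dimension $d\ge2$, and let $2\le p,q\le\infty$ and $1\le\beta\le\infty$.

{\rm(i)} If $d\ge3$, or if $d=2$ and $\beta\ge\frac32$, then
\begin{equation}\label{mainest}
\|\rho\|_{L^{p/2}_tL^{q/2}_x([0,1]\times M)}\lesssim\la^{\sigma(p,q,\beta)}(\log\la)^2\,\|\nu\|_{\ell^\beta}.
\end{equation}

{\rm(ii)} If $d=2$ and $q\le\max\{p,\frac{14}3\}$, then for every $\e>0$ the bound \eqref{mainest} holds with $C_\e\la^\e$ in place of $(\log\la)^2$.

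{\rm(iii)} In all cases, \eqref{problem} is false when $\sigma<\sigma(p,q,\beta)$.
\end{theorem}

Each exponent in \eqref{sigma} comes from a different system. The Weyl exponent $\sW$ is attained by filling every state of frequency at most $\la$. The exponents $\ssm$ and $\slg$ are attained by about $\la$ functions from distinct spectral clusters, which concentrate along a common geodesic or at a common point, respectively. Finally, $\sSob$ is attained by one function that focuses for a time $\la^{-2}$.

For example, let $d=2$ and $p=q$. Then $\slg$ is the mean of $\sW$ and $\sSob$ and can be omitted. The optimal one-particle exponent $\sigma(q,q,1)$ persists precisely for $\beta\le\beta(q)$, where
\begin{equation}\label{d2}
\beta(q)=\begin{cases}
1,&2\le q\le\frac{14}3,\\
\frac{2q}{14-q},&\frac{14}3\le q\le6,\\
\frac q4,&6\le q\le\infty.
\end{cases}
\end{equation}

If $d\ge3$, $(p,q)$ is admissible and $0<\sigma<d$, the theorem says that \eqref{problem} holds if
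\begin{equation}\label{adm}
\tfrac1\beta>\max\bigl\{1-\tfrac\sigma d,\ \ 1+\tfrac{2(d-1)}{dp}-\sigma,\ \ \tfrac4p-\sigma\bigr\},
\end{equation}
and fails if the opposite strict inequality holds. For $q>\frac{2(d+1)}{d-1}$ and $\sigma_*<\sigma<d$, where $\sigma_*=\frac4p-\frac{q+2}{2q}$, the range obtained in \cite[\S3.1]{WZZ} is $\beta\le\frac{d-\sigma_*}{d-\sigma}\cdot\frac{2q}{q+2}$. Its sharpness was left open there. The range \eqref{adm} is strictly larger, so on these manifolds the answer is negative.

Let us compare the theorem with earlier work. For one function and $p=q$, the optimal exponents on Zoll manifolds are due to Huang and Sogge \cite{HS}, following Burq, G\'erard and Tzvetkov \cite{BGT} and Herr \cite{Herr}. For systems lying in a single spectral cluster, sharp bounds were proved by Frank and Sabin \cite{FS2}. Nakamura \cite{N} studied \eqref{problem} on flat tori, and Ji, Xu and Zhang \cite{JXZ} considered non-sharp admissible pairs on general manifolds.

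The upper bounds for admissible pairs in \eqref{adm} can also be obtained by interpolating results of \cite{WZZ} and \cite{HS} with elementary bounds. Our main new estimate, Proposition~\ref{key}, concerns larger $p$, and has
\begin{equation}\label{crit}
p_c=\tfrac{4(d+1)}d,\qquad q_c=\tfrac{2(d+1)}{d-1},\qquad\beta_c=\tfrac{d+1}d,\qquad\sigma=\tfrac d{d+1}.
\end{equation}
At this point all four exponents in \eqref{sigma} agree. For the same $q$ and $\sigma$, and for $\beta<\beta_c$, the general bound of \cite{WZZ} has time exponent $p_c/2$. It is proved by adding up estimates on intervals of length $1/\la$, whereas we use cancellation over the whole unit interval.

We do not decide when the logarithms in \eqref{mainest} can be removed. Some loss is necessary on $S^d$, $d\ge3$, when $\beta=1$ and $p=q=4$; see \cite{BGT}. We also leave open the upper bound when $d=2$, $\beta<\frac32$ and $q>\max\{p,\frac{14}3\}$. The remark at the end of Section~2 reduces that case to one estimate for a single function.

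The proof uses the duality principle of \cite{FS1} and, as in \cite{FS2}, majorizes spectral projections by smooth multipliers. Since the spectrum clusters near an arithmetic progression, the resulting operator is an integral of the half-wave group against a one-dimensional Weyl sum. We split this integral dyadically, in the manner of Tomas's restriction argument. We bound each piece in operator norm by the $\Lambda(4)$ inequality for squares, and in Hilbert--Schmidt norm by the fourth moment of a maximal Weyl sum.

\section{Proof of Theorem~\ref{main}}

We prove parts (i) and (ii) here, postponing the estimate at \eqref{crit} to Section~3. Part (iii) is proved in Section~4.

Rescaling the metric only changes the length of the time interval by a fixed factor, so we may assume that the geodesics have period $2\pi$. By the theorem of Weinstein \cite{W} and Colin de Verdi\`ere \cite{CdV}, there is an $\alpha\in\{0,1,2,3\}$ such that each large eigenvalue of $P$ lies within $O(1/k)$ of one of the numbers $\mu_k=k+\alpha/4$, $k\in\mathbb N$. Thus, if $H_k=\mathbf 1_{[\mu_k-1/2,\,\mu_k+1/2)}(P)$, then
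\begin{equation}\label{Q}
Q=\sum_{k\ge1}(P^2-\mu_k^2)H_k\quad\text{satisfies}\quad\|Q\|_{L^2\to L^2}\le C_0
\end{equation}
for some $C_0\ge1$. For dyadic $N$ put
\[
U_Nf(t,x)=\sum_{N\le k<2N}e^{-it\mu_k^2}H_kf(x),\qquad 0\le t\le1.
\]
Then
\begin{equation}\label{series}
e^{it\Delta_g}\sum_{N\le k<2N}H_k=\sum_{n\ge0}\frac{(-it)^n}{n!}\,U_NQ^n.
\end{equation}
So the mixed norm and Schatten bounds that we prove for $U_N$ pass to the left side of \eqref{series}, at the cost of a factor $e^{C_0}$. The frequencies below any fixed threshold span a finite-dimensional space of smooth functions and contribute $O(1)$. We therefore assume that $N$ is large.

We need one arithmetic result. Demeter \cite{D} proved that
\[
\Bigl\|\sum_{n=1}^Nc_ne^{2\pi in^2t}\Bigr\|_{L^4([0,1])}\lesssim(\log N)^{1/4}\|c\|_{\ell^2}.
\]
Since $16\mu_k^2=(4k+\alpha)^2$, it follows that
\begin{equation}\label{L4}
\Bigl\|\sum_{N\le k<2N}c_ke^{-it\mu_k^2}\Bigr\|_{L^4([0,1])}\lesssim(\log N)^{1/4}\|c\|_{\ell^2}.
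\end{equation}
The classical divisor bound gives \eqref{L4} with $C_\e N^\e$ instead, which is enough for Theorem~\ref{main} with a $\la^\e$ loss throughout.

The first endpoint involves only one function. It is essentially \cite[Lemma~2.1]{HS}, which extends \cite[Theorem~4]{BGT}. We repeat the short argument to keep track of the logarithm.

\begin{lemma}\label{one}
If $d\ge3$ and $f=\Pi_\la f$, then
\[
\|e^{it\Delta_g}f\|_{L^4_tL^{q_c}_x([0,1]\times M)}\lesssim\la^{\frac{d-1}{2(d+1)}}(\log\la)^{1/4}\|f\|_2.
\]
\end{lemma}

\begin{proof}
Since $d\ge3$, we have $2<q_c\le4$. Minkowski's inequality and \eqref{L4} give
\[
\|U_Nf\|_{L^4_tL^{q_c}_x}\le\|U_Nf\|_{L^{q_c}_xL^4_t}
\lesssim(\log N)^{1/4}\Bigl(\sum_{N\le k<2N}\|H_kf\|_{q_c}^2\Bigr)^{1/2}.
\]
Sogge's cluster estimate \cite{S88} says that $\|H_kf\|_{q_c}\lesssim k^{\frac{d-1}{2(d+1)}}\|H_kf\|_2$. Now use \eqref{series} and sum over $N\lesssim\la$.
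\end{proof}

The second endpoint is the following.

\begin{proposition}\label{key}
For every $d\ge2$,
\begin{equation}\label{keyest}
\|\rho\|_{L^{p_c/2}_tL^{q_c/2}_x([0,1]\times M)}\lesssim\la^{\frac d{d+1}}(\log\la)^2\,\|\nu\|_{\ell^{\beta_c}}.
\end{equation}
\end{proposition}

Let us show that these two bounds imply the others. In the coordinates $a=2/q$, $b=1/\beta$, $c=2/p$, the four exponents are affine:
\begin{align*}
\sW&=d(1-b),&\ssm&=\tfrac{d-1}2(1-a)+1-b,\\
\slg&=d(1-a)-b,&\sSob&=d(1-a)-2c.
\end{align*}
Let $\E$ be the set of $(a,b,c;\sigma)\in[0,1]^3\times\mathbb R$ for which \eqref{problem} holds with an extra factor $(\log\la)^2$. It has three properties.

First, $\E$ is preserved when any coordinate is increased, by H\"older's inequality and the nesting of the spaces $\ell^\beta$.

Second, $\E$ is convex. Indeed, \eqref{problem} is a bound, for self-adjoint $\gamma$, on the linear map
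\[
\gamma\mapsto(e^{it\Delta_g}\gamma e^{-it\Delta_g})(x,x)
\]
from the Schatten class $\Sch^\beta(\Pi_\la L^2)$ to $L^{p/2}_tL^{q/2}_x$. It extends to all $\gamma$ with twice the constant, and complex interpolation applies (see \cite{Simon}).

Third, densities obey Bernstein's inequality: if $\nu_j\ge0$, then
\begin{equation}\label{bern}
\|\rho(t)\|_{L^{1/a'}}\lesssim\la^{d(a-a')}\|\rho(t)\|_{L^{1/a}},\qquad0\le a'\le a\le1.
\end{equation}
To see this, take an even $\psi_0\in C_0^\infty(\mathbb R)$ equal to one on $[-1,1]$. The kernel $K$ of $\psi_0(P/\la)$ is $O(\la^d(1+\la d_g(x,y))^{-d-1})$. The Cauchy--Schwarz inequality gives $\rho(t,x)\lesssim\int|K(x,y)|\rho(t,y)\,dy$, and \eqref{bern} follows from Young's inequality. Replacing $\nu_j$ by $|\nu_j|$, we conclude that if $(a,b,c;\sigma)\in\E$, then $(0,b,c;\sigma+da)\in\E$.

By Bessel's inequality and the local Weyl law, $|\rho|\lesssim\la^d\|\nu\|_{\ell^\infty}$. By conservation of mass, $\|\rho(t)\|_1\le\|\nu\|_{\ell^1}$. Together with Proposition~\ref{key}, this shows that $\E$ contains
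\[
\mathsf A=(0,0,0;d),\qquad\mathsf B=(1,1,0;0),\qquad
\mathsf F=\bigl(\tfrac{d-1}{d+1},\tfrac d{d+1},\tfrac d{2(d+1)};\tfrac d{d+1}\bigr).
\]
In particular it contains $(b,b,0;d(1-b))$ for every $b\in[0,1]$. Increasing the first and third coordinates proves \eqref{mainest} whenever $a\ge b$.

From now on let $a\le b$. The segment $\mathsf{AB}$ and monotonicity in $b$ give
\begin{equation}\label{fixedtime}
(a,b,0;d(1-a))\in\E.
\end{equation}
Suppose that we have found a point
\begin{equation}\label{plane}
(a,b,c_0;\kappa)\in\E\quad\text{with}\quad\kappa=d(1-a)-2c_0.
\end{equation}
If $c\le c_0$, interpolation with \eqref{fixedtime} gives $(a,b,c;\sSob)\in\E$. If $c>c_0$, monotonicity gives $(a,b,c;\kappa)\in\E$. It therefore suffices to find a point \eqref{plane} such that
\begin{equation}\label{goal}
c\le c_0\qquad\text{or}\qquad\kappa\in\{\sW,\ssm,\slg\}.
\end{equation}
All the points named below, like $\mathsf A$, $\mathsf B$ and $\mathsf F$, lie on the hyperplane $\sigma=\sSob$. Hence all their convex combinations have the form \eqref{plane}. When we speak of a polygon with these vertices, we mean its projection to the $(a,b)$-plane.

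\medskip
\noindent\emph{The case $d\ge3$.} By Lemma~\ref{one} and \eqref{bern}, $\E$ also contains
\[
\mathsf G=\bigl(\tfrac{d-1}{d+1},1,\tfrac12;\tfrac{d-1}{d+1}\bigr),\qquad
\mathsf G_0=\bigl(0,1,\tfrac12;d-1\bigr).
\]
The triangle $0\le a\le b\le1$ is the union of $\mathsf{AFB}$, $\mathsf{BFG}$ and $\mathsf{AFGG}_0$. Substitution shows that
\[
\sigma=\sW\ \text{at }\mathsf A,\mathsf F,\mathsf B;\qquad
\sigma=\ssm\ \text{at }\mathsf B,\mathsf F,\mathsf G;\qquad
\sigma=\slg\ \text{at }\mathsf A,\mathsf F,\mathsf G,\mathsf G_0.
\]
In each polygon a convex combination of the vertices thus satisfies \eqref{goal}.

\medskip
\noindent\emph{The case $d=2$, $\beta\ge\frac32$.} Now $\mathsf F=(\frac13,\frac23,\frac13;\frac23)$, and \eqref{bern} gives $\mathsf F_0=(0,\frac23,\frac13;\frac43)\in\E$. The region $a\le b\le\frac23$ is covered by $\mathsf{AFB}$ and $\mathsf{AFF}_0$. We have $\sigma=\sW$ at the vertices of the first triangle and $\sigma=\slg$ at those of the second. This completes the proof of (i).

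\medskip
\noindent\emph{The case $d=2$, $q\le\max\{p,\frac{14}3\}$.} Enlarge $\E$ by allowing a loss $C_\e\la^\e$ for every $\e>0$. The three properties above still hold. Huang and Sogge \cite[Theorem~1.1]{HS} proved that on a Zoll surface
\[
\|e^{it\Delta_g}\Pi_\la f\|_{L^{14/3}([0,1]\times M)}\le C_\e\la^{\frac17+\e}\|f\|_2.
\]
So $\E$ now contains
\[
\mathsf G'=\bigl(\tfrac37,1,\tfrac37;\tfrac27\bigr),\qquad\mathsf G_0'=\bigl(0,1,\tfrac37;\tfrac87\bigr).
\]
The triangle $a\le b$ is the union of $\mathsf{AFB}$, $\mathsf{BFG}'$ and $\mathsf{AFG}'\mathsf G_0'$. The first two polygons are handled as before, because $\sigma=\ssm$ at $\mathsf G'$. They contain every point of the triangle with $a\ge\frac37$, that is, with $q\le\frac{14}3$.

In the last polygon we may therefore assume $q\le p$, that is, $c\le a$. At each of its vertices the third coordinate is at least the first. Hence a convex combination has $c_0\ge a\ge c$, and \eqref{goal} holds. This proves (ii).

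\medskip
\noindent\textbf{Remark.} When $d=2$, the point $\mathsf G$ corresponds to the bound
\[
\|e^{it\Delta_g}\Pi_\la f\|_{L^4_tL^6_x([0,1]\times M)}\le C_\e\la^{\frac16+\e}\|f\|_2,
\]
which we do not prove. If it holds, the argument for $d\ge3$ gives (ii) for all $p,q,\beta$.

\section{Proof of Proposition~\ref{key}}

We may assume that $\nu_j\ge0$. Let $W(t,x)$ be a simple function. Regard $S=We^{it\Delta_g}\Pi_\la$ as an operator from $L^2(M)$ to $L^2([0,1]\times M)$. Since $\beta_c'=d+1$, H\"older's inequality for Schatten norms gives
\[
\iint|W|^2\rho\,dx\,dt=\sum_j\nu_j\langle S^*Sf_j,f_j\rangle\le\|\nu\|_{\ell^{\beta_c}}\|S\|_{\Sch^{2(d+1)}}^2.
\]
The exponents dual to $p_c/2$ and $q_c/2$ are $\frac{2(d+1)}{d+2}$ and $\frac{d+1}2$. Thus, by duality, \eqref{series} and summation over dyadic $N\lesssim\la$, it is enough to prove
\begin{equation}\label{schatten}
\|WU_NU_N^*\overline W\|_{\Sch^{d+1}}\lesssim N^{\frac d{d+1}}(\log N)^2\,\|W\|^2_{L^{\frac{4(d+1)}{d+2}}_tL^{d+1}_x}.
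\end{equation}

We first replace the projections $H_k$ by operators with computable kernels. Fix $0\le\psi\in C_0^\infty((0,\infty))$ equal to one on $[\frac12,3]$. The parametrix for the half-wave group and stationary phase (see \cite[Chapters 4 and 5]{SFIO}) provide a $\delta\in(0,1)$ such that, for $|s|\le\delta$,
\begin{equation}\label{wave}
\bigl|\bigl(\psi(P/N)e^{isP}\bigr)(x,y)\bigr|\lesssim N^d(1+N|s|)^{-\frac{d-1}2}\bigl(1+N\bigl||s|-d_g(x,y)\bigr|\bigr)^{-2}.
\end{equation}
Choose a Schwartz function $\chi\ge0$ with $\chi\ge1$ on $[-\frac12,\frac12]$ and $\operatorname{supp}\hat\chi\subset(-\delta,\delta)$. Then $H_k\le\psi(P/N)\chi(P-\mu_k)$ for $N\le k<2N$.

Let $E_k$ be the nonnegative rank one operator on $L^2([0,1])$ with kernel $e^{-i(t-t')\mu_k^2}$. We have
\[
0\le U_NU_N^*=\sum_{N\le k<2N}E_k\otimes H_k\le T:=\sum_{N\le k<2N}E_k\otimes\psi(P/N)\chi(P-\mu_k).
\]
Schatten norms are monotone on nonnegative operators, so we may replace $U_NU_N^*$ by $T$ in \eqref{schatten}.

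For dyadic $r\in[1/N,1]$ let $J_r=\{s:r/2<|s|\le r\}$, except that $J_{1/N}=[-1/N,1/N]$. Put
\[
\chi_r(\tau)=\frac1{2\pi}\int_{J_r}\hat\chi(s)e^{is\tau}\,ds,\qquad
T_r=\sum_{N\le k<2N}E_k\otimes\psi(P/N)\chi_r(P-\mu_k).
\]
Then $T=\sum_rT_r$, and the sum has $O(\log N)$ terms. We shall deduce \eqref{schatten} from two bounds for the pieces.

\begin{lemma}\label{op}
For all $W_1,W_2$,
\[
\|W_1T_rW_2\|_{\Sch^\infty}\lesssim r(\log N)^{1/2}\,\|W_1\|_{L^4_tL^\infty_x}\|W_2\|_{L^4_tL^\infty_x}.
\]
\end{lemma}

\begin{lemma}\label{hs}
For all $W_1,W_2$,
\[
\|W_1T_rW_2\|_{\Sch^2}\lesssim(N/r)^{\frac{d-1}2}N^{\frac12}(\log N)^{5/4}\,\|W_1\|_{L^{8/3}_tL^2_x}\|W_2\|_{L^{8/3}_tL^2_x}.
\]
\end{lemma}

Assume these for the moment. Apply bilinear complex interpolation to the map $(W_1,W_2)\mapsto W_1T_rW_2$, giving Lemma~\ref{hs} the weight $\theta=\frac2{d+1}$. The resulting Schatten and spatial exponents both equal $d+1$. The reciprocal of the time exponent is
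\[
\tfrac14(1-\theta)+\tfrac38\theta=\tfrac{d+2}{4(d+1)},
\]
as required in \eqref{schatten}. The powers of $r$ cancel:
\[
r^{1-\theta}\bigl((N/r)^{\frac{d-1}2}N^{\frac12}\bigr)^\theta=N^{\frac d{d+1}}.
\]
The power of $\log N$ is $\frac12+\frac34\theta\le1$. Summing over $r$ gives \eqref{schatten}. It remains to prove the two lemmas.

\begin{proof}[Proof of Lemma~\ref{op}]
By Minkowski's inequality and \eqref{L4}, any functions $h_k\in L^2(M)$ satisfy
\begin{equation}\label{vec}
\Bigl\|\sum_{N\le k<2N}e^{-it\mu_k^2}h_k\Bigr\|_{L^4_tL^2_x}\lesssim(\log N)^{1/4}\Bigl(\sum_k\|h_k\|_2^2\Bigr)^{1/2}.
\end{equation}
Given $F(t,x)$, let $F_k=\int_0^1e^{it\mu_k^2}F(t,\cdot)\,dt$. The dual of \eqref{vec} reads
\[
\Bigl(\sum_{N\le k<2N}\|F_k\|_2^2\Bigr)^{1/2}\lesssim(\log N)^{1/4}\|F\|_{L^{4/3}_tL^2_x}.
\]
Now
\[
T_rF=\sum_{N\le k<2N}e^{-it\mu_k^2}\psi(P/N)\chi_r(P-\mu_k)F_k,
\]
and $\|\chi_r\|_\infty\lesssim r$. Hence the norm of $T_r$ from $L^{4/3}_tL^2_x$ to $L^4_tL^2_x$ is $O(r(\log N)^{1/2})$. The lemma follows from H\"older's inequality.
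\end{proof}

\begin{proof}[Proof of Lemma~\ref{hs}]
The kernel of $T_r$ is
\[
\frac1{2\pi}\int_{J_r}\hat\chi(s)\Bigl(\sum_{N\le k<2N}e^{-i(t-t')\mu_k^2-is\mu_k}\Bigr)\bigl(\psi(P/N)e^{isP}\bigr)(x,y)\,ds.
\]
Since $\mu_k^2-k^2$ is affine in $k$, the sum in parentheses has modulus at most $m(t-t')$, where
\[
m(t)=\sup_{s\in\mathbb R}\Bigl|\sum_{N\le k<2N}e^{i(tk^2+sk)}\Bigr|.
\]
Integrating \eqref{wave} over $J_r\cap[-\delta,\delta]$, we obtain
\begin{equation}\label{kernel}
|T_r(t,x;t',y)|\lesssim N^{d-1}(Nr)^{-\frac{d-1}2}m(t-t')=(N/r)^{\frac{d-1}2}m(t-t').
\end{equation}

We claim that
\begin{equation}\label{weyl}
\|m^2\|_{L^2([-1,1])}\lesssim N(\log N)^{5/2}.
\end{equation}
This is a classical type of bound, and we include a proof. Weyl differencing gives
\[
m(t)^2\le N+2\sum_{h=1}^N\min\{N,|\sin ht|^{-1}\}.
\]
Consider the Fej\'er kernels
\[
\Phi_L(u)=\frac1L\Bigl(\frac{\sin Lu}{\sin u}\Bigr)^2=\sum_{|n|<L}\Bigl(1-\frac{|n|}L\Bigr)e^{2inu}.
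\]
If $L\le N$ is the largest dyadic number with $L\operatorname{dist}(u,\pi\mathbb Z)\le\pi/2$, then
\[
\Phi_L(u)\gtrsim L\gtrsim\min\{N,|\sin u|^{-1}\}.
\]
Consequently
\[
m(t)^2\lesssim\sum_{\substack{L\le N\\ L\ \mathrm{dyadic}}}\ \sum_{h=1}^N\Phi_L(ht).
\]
The inner sum has constant term $N$. For $n\ne0$, its coefficient of $e^{2int}$ vanishes if $|n|>N^2$, and otherwise lies between $0$ and the number $\tau(|n|)$ of divisors of $|n|$. We have $\sum_{n\le X}\tau(n)^2\lesssim X(\log X)^3$. By Parseval's identity, the inner sum therefore has $L^2([-1,1])$ norm $O(N(\log N)^{3/2})$. Summing over $L$ proves \eqref{weyl}.

Finally, let $w_i(t)=\|W_i(t,\cdot)\|_2^2$. By \eqref{kernel} and Young's inequality,
\begin{align*}
\|W_1T_rW_2\|_{\Sch^2}^2
&\lesssim(N/r)^{d-1}\int_0^1\!\!\int_0^1w_1(t)\,m(t-t')^2\,w_2(t')\,dt\,dt'\\
&\le(N/r)^{d-1}\|m^2\|_{L^2([-1,1])}\|w_1\|_{4/3}\|w_2\|_{4/3}.
\end{align*}
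Since $\|w_i\|_{4/3}=\|W_i\|^2_{L^{8/3}_tL^2_x}$, the lemma follows from \eqref{weyl}.
\end{proof}

\section{Sharpness of Theorem~\ref{main}}

Assume that \eqref{problem} holds. We show that $\sigma$ is at least each of the exponents in \eqref{sigma}. All the weights $\nu_j$ below equal one. The examples are built from the standard extremizers for spectral clusters and for Bernstein's inequality; compare \cite{SFIO,FS2,HS} and the necessary conditions in \cite{WZZ}.

Let $(e_j)$ be a real orthonormal basis with $Pe_j=\la_je_j$, and fix $x_0\in M$. We shall use the local Weyl law $\Pi_\la(x,x)\approx\la^d$; see \cite[Chapter 4]{SFIO}.

\medskip
\noindent\emph{The exponent $\sW$.} Take all $e_j$ with $\la_j\le\la$. Then $\rho(t,x)=\Pi_\la(x,x)\approx\la^d$ and $\|\nu\|_{\ell^\beta}\approx\la^{d/\beta}$. Thus $\sigma\ge\sW$.

\medskip
\noindent\emph{The exponent $\sSob$.} Take the single function $f=\Pi_\la(\cdot,x_0)/\Pi_\la(x_0,x_0)^{1/2}$. For $0\le t\le\la^{-2}$ we have $\cos(t\la_j^2)\ge\frac12$ whenever $\la_j\le\la$, and so $\rho(t,x_0)\gtrsim\la^d$. By \eqref{bern}, $\|\rho(t)\|_{q/2}\gtrsim\la^{d-2d/q}$ for these $t$. Integrating in time gives $\sigma\ge\sSob$.

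\medskip
\noindent\emph{The exponent $\slg$.} For each $k\ge1$ with $\mu_k+\frac12\le\la$ and $H_k(x_0,x_0)>0$, let
\[
f_k=H_k(\cdot,x_0)/H_k(x_0,x_0)^{1/2}.
\]
These $O(\la)$ functions are orthonormal. By \eqref{Q}, $|\la_j^2-\mu_k^2|\le C_0$ on the $k$th cluster. Hence
\[
|e^{it\Delta_g}f_k(x_0)|\ge\tfrac12H_k(x_0,x_0)^{1/2},\qquad0\le t\le C_0^{-1}.
\]
For these $t$ and large $\la$, the Weyl law gives $\rho(t,x_0)\gtrsim\la^d$. Then \eqref{bern} gives $\|\rho(t)\|_{q/2}\gtrsim\la^{d-2d/q}$. Since $\|\nu\|_{\ell^\beta}\lesssim\la^{1/\beta}$, we obtain $\sigma\ge\slg$.

\medskip
\noindent\emph{The exponent $\ssm$.} Use Fermi coordinates $(x',x_d)$ about a short geodesic segment $\{x'=0\}$, so that $g^{ij}=\delta^{ij}+O(|x'|^2)$. Fix a nonzero $\eta\in C_0^\infty(\mathbb R^d)$ supported near the origin. For $\mu\in[\la/4,\la/2]$ let $\phi_\mu$ be the $L^2$ normalization of
\[
e^{i\mu x_d}\,\eta(\la^{1/2}x',x_d).
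\]
All the $\phi_\mu$ are supported in one tube $\mathcal T$ of volume $O(\la^{-(d-1)/2})$. Direct differentiation gives $\|(\Delta_g+\mu^2)\phi_\mu\|_2\lesssim\la$, and therefore $\|(P-\mu)\phi_\mu\|_2\lesssim1$.

By Chebyshev's inequality, half of the mass of $\phi_\mu$ lies in a spectral interval of bounded length about $\mu$. So there are constants $C_1,c_1>0$, and for each $\mu$ an index $k$, such that
\[
|\mu_k-\mu|\le C_1\qquad\text{and}\qquad\|H_k\phi_\mu\|_2\ge c_1.
\]
Let $\mu$ range over a maximal $3C_1$-separated subset of $[\la/4,\la/2]$. The corresponding indices $k$ are distinct. We thus obtain $\approx\la$ orthonormal functions $f_k=H_k\phi_\mu/\|H_k\phi_\mu\|_2$ in $\Pi_\la L^2(M)$, and
\[
\|f_k\|_{L^2(\mathcal T)}\ge\langle f_k,\phi_\mu\rangle\ge c_1.
\]
By \eqref{Q}, $\|e^{it\Delta_g}f_k-e^{-it\mu_k^2}f_k\|_2\le C_0t$. It follows that $\int_{\mathcal T}\rho(t,x)\,dx\gtrsim\la$ for $0\le t\le c_1/(2C_0)$. For these $t$, H\"older's inequality gives
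\[
\|\rho(t)\|_{q/2}\gtrsim\la\,|\mathcal T|^{\frac2q-1}\gtrsim\la^{1+(d-1)(\frac12-\frac1q)}.
\]
Since $\|\nu\|_{\ell^\beta}\approx\la^{1/\beta}$, we conclude that $\sigma\ge\ssm$. This proves (iii) and completes the proof of Theorem~\ref{main}.

\end{document}
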